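\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sm}{\setminus}
\newcommand{\sI}{\mathsf{in}}
\newcommand{\sD}{\mathsf{dom}}
\newcommand{\sF}{\mathsf{free}}

\title{The Structure of Well-Covered Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Well-covered graphs are those whose maximal independent sets all have one size. The line graph of an equimatchable graph is well-covered and claw-free. In this paper, we characterize all well-covered claw-free graphs. They are exactly the graphs built, by two operations that replace vertices with cliques, from graphs of independence number two without a universal vertex, the Schl\"afli graph, the cycle powers $C_{4r+3}^r$, and line graphs of equimatchable graphs with local modifications of four explicit kinds. For connected graphs of independence number at least four, only the last family is needed.
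\end{abstract}

\section{Introduction}
A graph is called \emph{well-covered} when its maximal independent sets all have one size, and \emph{equimatchable} when the same is true of its maximal matchings. Well-covered graphs were introduced by Plummer \cite{Pl}. Their recognition is coNP-complete \cite{ChSl,SaSt}, so structural work has concentrated on special classes, such as graphs of girth at least 5 \cite{FHN} and chordal and circular-arc graphs \cite{PTV}. Equimatchable graphs are better behaved. Lesk et al.\ \cite{LPP} describe them through the Gallai--Edmonds decomposition, they can be recognized in polynomial time \cite{LPP,DE}, and Akbari et al.\ \cite{AAEGS} list those that are \emph{claw-free}, that is, have no induced $K_{1,3}$.

The two notions meet in the class of well-covered claw-free graphs, because a line graph $L(R)$ is always claw-free and is well-covered exactly when $R$ is equimatchable. Tankus and Tarsi \cite{TT} recognize this class in polynomial time, and Levit and Tankus \cite{LT} treat the weighted version. These algorithms do not say what the graphs are. Descriptions are known under strong additional hypotheses: Whitehead \cite{Wh} excludes 4-cycles, Hartnell and Plummer \cite{HP} consider 4-connected graphs that are 4-regular or planar, King \cite{Ki} considers 3-connected planar graphs, and Brown and Hoshino \cite{BH} consider powers of cycles. We know of no earlier description of the whole class.

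In this paper, we give such a description (Theorem \ref{thm:main}). It shows that the class goes only a little beyond line graphs of equimatchable graphs. Two simple operations preserve the class in both directions. Once they are undone, a component of independence number at least 3 is the Schl\"afli graph, a cycle power $C_{4r+3}^r$, or the line graph of an equimatchable graph in which some small pieces have been exchanged for explicit graphs that we call patches. Conversely, every graph built in this way is well-covered and claw-free. Equimatchable graphs and graphs of independence number 2 are taken as building blocks, and we do not analyze them further.

Our starting point is the structure theorem of Chudnovsky and Seymour \cite{CS}, in which the first two kinds of patches already occur as strips. We also borrow three ideas: the local obstruction to being well-covered used in \cite{TT}, the reduction of homogeneous pairs of cliques (see \cite{KR}), and the exchange of a strip for a matching gadget, which Faenza et al.\ \cite{FOS} use to compute maximum weight independent sets.

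Section \ref{sec:prelim} introduces the two operations and collects the tools. Section \ref{sec:irr} determines the graphs that the operations cannot reduce. The full characterization is stated in Section \ref{sec:summary}.

\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, and we identify a vertex set with the subgraph it induces. We write $\alpha(G)$ for the independence number, $N(v)$ and $N[v]$ for the open and closed neighborhoods, and $N_X(v)=N(v)\cap X$. For a set $S$, $N(S)$ is the set of vertices with a neighbor in $S$, and $S$ \emph{dominates} the subsets of $N[S]=N(S)\cup S$. We abbreviate $X\cup\set{x}$ and $X\sm\set{x}$ to $X+x$ and $X-x$. Two disjoint sets are \emph{complete} (\emph{anticomplete}) to each other if all (no) edges between them are present. A \emph{triad} is an independent set of size 3, and a vertex is \emph{universal} if it is adjacent to all others. In $C_n^r$, two vertices are adjacent if their distance on the cycle $C_n$ is at most $r$.

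Cliques may be empty. A vertex is \emph{simplicial} if its neighborhood is a clique. A clique $K$ is \emph{simplicial} if $N(v)\sm K$ is a clique for all $v\in K$, and \emph{strong} if it meets every maximal independent set. The closed neighborhood of a simplicial vertex is strong. If a well-covered graph $G$ is partitioned into $\alpha(G)$ cliques, then each of them is strong; such graphs are studied in \cite{HMR}.

\begin{lemma}\label{lem:link}
Let $S$ be an independent set of a well-covered graph $G$.
\begin{enumerate}[i)]
\item Every union of components of $G\sm N[S]$ is well-covered, and $\alpha(G\sm N[S])=\alpha(G)-|S|$.
\item There is no induced path $xvy$ in $G\sm N[S]$ with $N(x)\cup N(y)\subseteq N[v]\cup N(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) holds since every maximal independent set of $G\sm N[S]$ forms one of $G$ together with $S$. For ii), extend $S+v$ to a maximal independent set $I$. Then $I-v+x+y$ would be a larger independent set.
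\end{proof}

\begin{lemma}\label{lem:strong}
In a claw-free graph, every strong clique is simplicial.
\end{lemma}
\begin{proof}
Suppose that a vertex $v$ of a strong clique $K$ has non-adjacent neighbors $x,y\notin K$. A maximal independent set containing $x,y$ has a vertex $v'\in K$, and $\set{v,v',x,y}$ induces a claw.
\end{proof}

Two vertices are \emph{twins} if they have the same closed neighborhood. Disjoint non-empty cliques $A,B$ form a \emph{homogeneous pair} if each vertex outside $A\cup B$ is complete or anticomplete to $A$, and also complete or anticomplete to $B$. The pair is \emph{loose} if every vertex of $A$ has a non-neighbor in $B$ and vice versa. A graph is \emph{irreducible} if it has no twins and $|A|=|B|=1$ for each loose pair $(A,B)$. Our two operations are the following.
\begin{enumerate}[(O1)]
\item Add a twin of a vertex.
\item Choose non-adjacent vertices $a,b$ such that $N(a)\sm N(b)$ and $N(b)\sm N(a)$ are cliques. Replace them with non-empty cliques $A$ and $B$ of twins of $a$ and $b$. Then add any set of edges between $A$ and $B$ that leaves the pair $(A,B)$ loose.
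\end{enumerate}

\begin{lemma}\label{lem:ops}
Let $G$ be obtained from $G'$ by (O1) or (O2). Then $G$ is claw-free if and only if $G'$ is, and the maximal independent sets of $G$ and $G'$ have the same sizes. Moreover, every claw-free graph is obtained from an irreducible graph by a sequence of these operations.
\end{lemma}
\begin{proof}
The first two claims are clear for (O1), so consider (O2). The graph $G'$ is isomorphic to an induced subgraph of $G$. If $G'$ is claw-free, then a claw of $G$ must use an edge between $A$ and $B$, say with center $a'\in A$ and leaf $b'\in B$. The other two leaves are not in $B$, and at most one of them is in $A$. If one is in $A$, then it is adjacent to the other by homogeneity. Otherwise both are in the clique $N(a)\sm N(b)$. So $G$ is claw-free.

Map $A$ to $a$ and $B$ to $b$. This maps the independent sets of $G$ onto those of $G'$ and preserves sizes. No vertex of $A$ dominates $B$ and no vertex of $B$ dominates $A$, so an independent set is maximal exactly when its image is.

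Finally, let $G$ be claw-free and not irreducible. If it has twins, it arises by (O1) from a smaller graph. Otherwise it has a loose pair $(A,B)$ with an edge $a'b'$, where $a'\in A$ and $b'\in B$. Delete all of $A\cup B$ except for two non-adjacent vertices $a\in A$ and $b\in B$. In the resulting graph $N(a)\sm N(b)$ is a clique, since otherwise $G$ has a claw with center $a'$ and leaf $b'$. By symmetry so is $N(b)\sm N(a)$. Thus $G$ arises by (O2) from a smaller claw-free graph, and induction applies.
\end{proof}

\begin{lemma}\label{lem:pair}
If $(A,B)$ is a homogeneous pair of an irreducible graph and $A$ is not complete to $B$, then there is exactly one non-edge between $A$ and $B$, and $|A|,|B|\le2$.
\end{lemma}
\begin{proof}
The vertices of $A$ and $B$ that have a non-neighbor on the other side form a loose pair. The remaining vertices of $A$ are twins of each other, and so are those of $B$.
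\end{proof}

A \emph{circular interval graph} is given by finitely many points on a circle and a family of closed proper arcs, two points being adjacent if some arc contains both. Using a line and intervals instead gives a \emph{linear interval graph}. Equivalently, the vertices have a \emph{linear interval order}: whenever $u<w$ are adjacent, the interval $[u,w]$ is a clique.

Number the vertices of a circular interval graph clockwise by the integers modulo $n$. For an integer $v$, let $f(v)$ be the least $w>v$ such that no arc contains the whole clockwise segment from $v$ to $w$. Then $f$ is non-decreasing, $f(v+n)=f(v)+n$, the interval $[v,f(v))$ is a clique, and for $v<w<v+n$,
\begin{equation}\label{eq:adj}
vw\in E(G)\iff w<f(v)\ \text{ or }\ v+n<f(w).
\end{equation}
The non-neighbors of $v$ form the interval $\set{w: f(v)\le w,\ f(w)\le v+n}$, and \eqref{eq:adj} gives the following.

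\begin{observation}\label{obs:circ}
For a vertex $v$ of a circular interval graph $G$, the graph $M=G\sm N[v]$ has a linear interval order in which $N_M(u)$ is an initial or a final segment for every $u\in N(v)$.
\end{observation}

Prisner et al.\ \cite{PTV} prove that a chordal graph is well-covered if and only if the distinct closed neighborhoods of its simplicial vertices partition its vertex set. In a linear interval order closed neighborhoods are intervals, and the first and last vertices are simplicial. Hence their result takes the following form.

\begin{lemma}\label{lem:PTV}
\cite{PTV} A non-empty linear interval graph $M$ is well-covered if and only if it is partitioned into cliques $L_1<\dots<L_k$ of the form $L_i=N_M[s_i]$. In this case $k=\alpha(M)$, edges between different $L_i$ join consecutive ones only, and every clique containing the first (last) vertex lies in $L_1$ (in $L_k$).
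\end{lemma}

We now prepare the statement of the structure theorem for claw-free graphs.

\begin{definition}
A \emph{frame} of $G$ is a set of non-empty simplicial cliques, called \emph{hubs}, such that every vertex lies in at most two hubs, and $N[v]=K\cup K'$ whenever $v$ lies in two hubs $K,K'$. An edge is \emph{covered} if it lies in a hub. A \emph{strip} is a non-empty set $H$ of vertices, each in at most one hub, such that all edges leaving $H$ are covered. Its \emph{ends} are its non-empty intersections with hubs, and its \emph{interior} consists of its vertices that lie in no hub.
\end{definition}

Thus an interior vertex has no neighbor outside $H$. For a vertex $v$ in an end $A=K\cap H$, we have $N(v)\sm H=K\sm H$, and $N_H(v)\sm A$ is a clique. Let $H^+$ be obtained from $H$ by adding, for each end, a new vertex whose neighborhood is that end.

Let $\Phi$ be a set of disjoint pairs of vertices of a graph $T$. A \emph{thickening} of $(T,\Phi)$ replaces each vertex $v$ with a non-empty clique $X_v$. For $\set{u,v}\notin\Phi$, the clique $X_u$ is complete to $X_v$ if $uv\in E(T)$ and anticomplete to it otherwise. For $\set{u,v}\in\Phi$, it is neither complete nor anticomplete to $X_v$. The thickening is a \emph{fuzzy circular (linear) interval graph} if $T$ is given by arcs (intervals), no two sharing an endpoint, and each pair of $\Phi$ consists of the endpoints of one of them and lies in no other. It is \emph{fuzzy antiprismatic} if the pairs of $\Phi$ are non-edges of $T$ and, for every triad of $T$, each other vertex of $T$ has exactly two neighbors in the triad.

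A \emph{gear} is a thickening of the following $(T,\Phi)$; we keep the labels of \cite{CS}. Take an induced cycle $v_1\cdots v_6$ and adjacent vertices $v_9,v_{10}$, with $v_9$ joined to $v_6,v_1,v_2,v_3$ and $v_{10}$ joined to $v_3,v_4,v_5,v_6$. Optionally, add $v_{11}$ joined to $v_1,v_3,v_4,v_6,v_9,v_{10}$, and optionally add $v_{12}$ joined to $v_2,v_3,v_5,v_6,v_9,v_{10}$. The only pair allowed in $\Phi$ is $\set{v_9,v_{10}}$.

\begin{theorem}\label{thm:CS}
\cite[Theorem 7.2]{CS} Let $G$ be a connected claw-free graph that is not the union of three cliques. Then one of the following holds:
\begin{enumerate}[i)]
\item $G$ has a maximal independent set of size 2.
\item $G$ is a fuzzy circular interval graph.
\item $G$ is fuzzy antiprismatic.
\item $G$ has a frame and disjoint strips, none equal to $V(G)$, that contain all vertices lying in no hub. Each of these strips $H$, with interior $M$, satisfies one of the following:
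\begin{enumerate}[1.]
\item $H$ has one end and $\alpha(M)\le2$;
\item $H$ has two ends and $M$ is a clique;
\item $H$ has one end and $H^+$ is a fuzzy circular interval graph;
\item $H$ has two ends and $H^+$ is a fuzzy linear interval graph whose first and last vertices are the new ones;
\item $H$ is a gear with ends $X_{v_1}\cup X_{v_2}$ and $X_{v_4}\cup X_{v_5}$.
\end{enumerate}
In 3 and 4, the new vertices are not thickened and lie in no pair of $\Phi$.
\end{enumerate}
\end{theorem}

This is a weakened form of the original, and we indicate the translation. Outcome i) covers the thickenings of the icosahedral class $\mathcal S_1$, where the antipodal vertices labeled $v_2,v_7$ in \cite{CS} give the required set. Outcomes ii) and iii) correspond to $\mathcal S_3$ and $\mathcal S_7$. In iv), the hubs are the cliques that join the strips of the strip-structure, and a vertex lying in two of them is left out of our strips. Case 1 covers the classes $\mathcal Z_7,\dots,\mathcal Z_{15}$ and the one-ended members of $\mathcal Z_5$. Case 2 covers $\mathcal Z_2,\mathcal Z_3,\mathcal Z_4$. Cases 3, 4 and 5 cover $\mathcal Z_6$, $\mathcal Z_1$ and the two-ended members of $\mathcal Z_5$, respectively.

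\begin{observation}\label{obs:fuzzy}
If $G$ is irreducible, then the word ``fuzzy'' can be omitted in ii), iv.3 and iv.4.
\end{observation}
\begin{proof}
For $\set{u,v}\in\Phi$, the pair $(X_u,X_v)$ is homogeneous in $G$. By Lemma \ref{lem:pair} it has exactly one non-edge $ab$. Place every $X_w$ very close to $w$, with $a$ and $b$ outermost with respect to the arc from $u$ to $v$. Replace this arc with two arcs, one omitting only $a$ and the other omitting only $b$.
\end{proof}

\section{Irreducible Well-Covered Claw-Free Graphs with $\alpha(G)\ge3$}\label{sec:irr}
In Section \ref{sec:patched} we define the main family and show that its members are well-covered and claw-free. Section \ref{sec:exc} finds the exceptional graphs, which come from outcomes ii) and iii) of Theorem \ref{thm:CS}. Sections \ref{sec:strips}--\ref{sec:interval} show that outcome iv) leads to the main family.

\subsection{Patched Line Graphs}\label{sec:patched}
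\begin{definition}\label{def:patch}
A \emph{patch} is one of the following graphs, with one distinguished clique $A$ or two distinguished cliques $A,B$, called its \emph{ends}. Each patch has a \emph{model}, which is a graph with a \emph{terminal} $s$ corresponding to $A$ and, if $B$ is present, a terminal $t$ corresponding to $B$.
\begin{enumerate}[(P1)]
\item Take vertices $x_1,y_1,\dots,x_n,y_n$ $(n\ge1)$, pairwise adjacent except for the pairs $x_iy_i$. Add a non-empty clique $A$, each vertex of which is adjacent to exactly one of $x_i,y_i$ for every $i$. The model is a triangle containing $s$.
\item Let $I,J\subseteq\set{1,\dots,n}$ be such that $i\ne j$ for some $i\in I$ and $j\in J$. Take cliques $A=\set{a_i:i\in I}$, $B=\set{b_j:j\in J}$ and $\set{c_1,\dots,c_n}$. Join $a_i$ to $b_j$ if $i=j$, and join $c_k$ to all vertices other than $a_k,b_k$. The model is a clique $\set{y_1,\dots,y_n}$ with edges $sy_i$ $(i\in I)$ and $ty_j$ $(j\in J)$. If $n$ is even, a twin of $y_1$ is added to the model.
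\item Take $A=\set{a_1,a_2}$ and $B=\set{b_1,b_2}$, with all edges present except $a_1b_1$. The model is a 6-cycle $sxty'zy$ with a pendant edge $zz'$.
\item Add a universal vertex $c$ to (P3), keeping the same ends. The model is a $K_4$ with two further edges $sx$ and $ty$, where $x,y$ are distinct vertices of the $K_4$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:plg}
Take a graph $R_0$ and any number of disjoint patches. Assign each end of each patch to a vertex of $R_0$, with the two ends of one patch assigned to different vertices. In the disjoint union of $L(R_0)$ and the patches, turn into a clique, for every $v\in V(R_0)$, the union of the set of edges at $v$ and the ends assigned to $v$. The result is a \emph{patched line graph}. Its \emph{root} is obtained from $R_0$ by adding the models of the patches, each terminal being identified with the vertex to which its end is assigned.
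\end{definition}

For example, $k$ triangles sharing one vertex form an equimatchable graph. It is the root of any $k$ patches (P1) whose ends are merged into one clique.

\begin{proposition}\label{prop:root}
A patched line graph is claw-free. It is well-covered if and only if its root is equimatchable.
\end{proposition}
\begin{proof}
A patch $H$ has no triad, and $N_H(v)\sm A$ is a clique for every vertex $v$ in an end $A$. Hence every closed neighborhood lies in a patch or is a union of two cliques, and there is no claw.

The line graph of the root arises by replacing the patches, one at a time, with the line graphs of their models. The ends of such a line graph are the sets of edges at the terminals. We show that one replacement shifts the sizes of all maximal independent sets by the same constant.

Let $H$ be a patch or the line graph of its model. Each end $A$ is complete to a clique $Z_A$ outside $H$, and no other edges leave $H$. A \emph{trace} is an independent set of $H$ that dominates all vertices of $H$ outside the ends. Its \emph{state} at $A$ is $\sI$ if it meets $A$, $\sD$ if it misses $A$ but dominates $A$, and $\sF$ otherwise. Let $S_1\subseteq H$ and let $S_0$ be an independent set outside $H$. Then $S_0\cup S_1$ is a maximal independent set if and only if $S_1$ is a trace and
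\begin{itemize}
\item $S_0$ misses $Z_A$ if the state at $A$ is $\sI$, and meets $Z_A$ if it is $\sF$;
\item $S_0$ dominates all vertices outside $H$, except possibly those in a set $Z_A$ with state $\sI$.
\end{itemize}
These conditions depend on $S_1$ only through its states. It therefore suffices to compare the possible states and sizes of traces. For the patches they are as follows.
\begin{center}
\begin{tabular}{ll}
(P1)&$(\sI;2)$, $(\sD;2)$\\
(P2)&$(\sI,\sI;2)$, $(\sI,\sD;2)$, $(\sD,\sI;2)$, $(\sigma_k,\tau_k;1)$ for $1\le k\le n$\\
(P3)&$(\sI,\sI;2)$, $(\sI,\rho;1)$, $(\rho,\sI;1)$, $(\sF,\sF;0)$\\
(P4)&$(\sI,\sI;2)$, $(\sI,\rho;1)$, $(\rho,\sI;1)$, $(\sD,\sD;1)$
\end{tabular}
\end{center}
Here $\rho$ takes both values $\sD$ and $\sF$. The state $\sigma_k$ is $\sF$ for $k\in I$ and $\sD$ otherwise, and $\tau_k$ is defined in the same way from $J$.

In a model, a trace is a matching that saturates an endpoint of every edge avoiding the terminals. For (P1) we get $(\sI;1)$ and $(\sD;1)$.

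For (P2), let the clique have $2m+1$ vertices; at most one of them is exposed. If no terminal is saturated, the size is $m$, and the exposed vertex, which is arbitrary, gives states $(\sigma_k,\tau_k)$. If exactly one terminal is saturated, then so is the whole clique, the other state is $\sD$, and the size is $m+1$. Both terminals can be saturated, and then the size is again $m+1$.

For (P3), the traces are the matchings saturating $z$, so their size is one more than the number of saturated terminals. The traces $\set{sx,zy'}$ and $\set{sx,zz'}$ give $(\sI,\sD)$ and $(\sI,\sF)$. If neither terminal is saturated, then $x$ is exposed and both states are $\sF$.

For (P4), a trace saturating no terminal is a perfect matching of the $K_4$. A trace saturating only $s$ has size 2 and may or may not saturate $y$. A trace saturating both terminals has size 3.

Using the symmetry between $s$ and $t$, we obtain in each case the list of the patch, with sizes shifted by $-1$, $m-1$, $1$ and $1$, respectively.
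\end{proof}

The next lemma is our way of recognizing patched line graphs. When we say that a strip is a patch, we require that the ends agree.

\begin{lemma}\label{lem:assemble}
Let $G$ be an irreducible graph with a frame and a family of disjoint strips that are patches. If every vertex outside these strips lies in a hub, then $G$ is a patched line graph.
\end{lemma}
\begin{proof}
Consider the graph of uncovered edges on the vertices outside the given patches, and let $H$ be a component with at least two vertices. Each vertex of $H$ lies in exactly one hub, so $H$ is a strip with empty interior and at least two ends. We claim that $H$ is a clique or a patch (P3).

Suppose that $H$ has two ends. They form a homogeneous pair. If $H$ is not a clique, then it has exactly one non-edge by Lemma \ref{lem:pair}. Every vertex has a neighbor in the other end, so both ends have size 2 and $H$ is (P3).

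Suppose that $H$ has at least three ends. By connectivity some path $uvw$ meets three ends, and it is a triangle because the hub of $v$ is simplicial. Let $L$ be a maximal clique of $H$ containing it. If $L\ne H$, there is an uncovered edge $xy$ with $x\in L$ and $y\in H\sm L$. Then $y$ is adjacent to all vertices of $L$ outside the hub of $x$. One of them, say $x'$, lies outside the hub of $y$ as well. So $y$ is also adjacent to all vertices of $L$ outside the hub of $x'$, and hence to all of $L$. This contradiction proves the claim.

Add the components that are cliques to the frame, and the others to the family of patches. We still have a frame, and every edge not inside a patch is covered. Let the hubs be vertices of $R_0$. A vertex of $G$ outside the patches becomes an edge of $R_0$ that joins its two hubs, or joins its only hub to a new vertex. No parallel edges arise, since $G$ has no twins. Assigning each end to its hub exhibits $G$ as a patched line graph.
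\end{proof}

\subsection{Circular Interval and Antiprismatic Graphs}\label{sec:exc}
From here to the end of Section \ref{sec:irr}, $G$ is a connected irreducible well-covered claw-free graph with $\alpha(G)\ge3$.

\begin{proposition}\label{prop:circ}
If $G$ is a circular interval graph and cannot be partitioned into $\alpha(G)$ cliques, then $G=C_{4r+3}^r$ for some $r\ge1$.
\end{proposition}
\begin{proof}
Suppose that $\alpha(G)\ge4$. For a vertex $v$, the graph $M=G\sm N[v]$ is a well-covered linear interval graph, with cliques $L_1,\dots,L_k$ as in Lemma \ref{lem:PTV} and $k=\alpha(G)-1\ge3$. For $u\in N(v)$, the set $N_M(u)$ is a clique, so by Observation \ref{obs:circ} it lies in $L_1$ or $L_k$. Hence $s_2$ is simplicial in $G$. Repeating the argument with $s_2$ in place of $v$ partitions $G$ into the $\alpha(G)$ cliques $N[v],L_1,\dots,L_k$, a contradiction. So $\alpha(G)=3$.

Let $f$ be as in \eqref{eq:adj} and let $h=f\circ f$. Since three cliques do not cover $G$, we have $f^3(v)<v+n$. Since $\alpha(G)=3$, we have $h(h(v))>v+n$. The vertex $w=h(v)-1$ satisfies $f(v)\le w$ and $f(w)<v+n$, so it is not adjacent to $v$. Thus $v$ and $w$ lie in a triad. Its third vertex cannot lie between $v$ and $w$, as $w<h(v)$. So it lies between $w$ and $v+n$, which gives $h(w)\le v+n$. By monotonicity, for all integers $v,w$,
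\begin{equation}\label{eq:h}
h(w)>v+n\iff w\ge h(v).
\end{equation}

Let $P$ be the image of $h$. By \eqref{eq:h}, $h(v-1)<h(v)$ holds exactly when $h(w)=v+n$ for some $w$, that is, when $v\in P$. So the fibers of $h$ are the intervals $[p,p^+)$, where $p\in P$ and $p^+$ is the next element of $P$. Call them \emph{cells}. The map $f$ sends $P$ into $P$, is injective on $P$ because $h$ is, and commutes with the shift by $n$. Hence it is an increasing bijection of $P$. For $x\in[p,p^+)$ we have $h(x)\ne h(p^+)$ and so $f(x)\ne f(p^+)$. Thus $f$ maps the cell of $p$ into the cell of $f(p)$. Cells are cliques, since $f(p)\ge p^+$.

Suppose that $f$ is not constant on the cell of $p$. Let $u$ be the last vertex with $f(u)=f(p)$, and put
\[X=[u,\,p^+-1],\qquad Y=[f(p),\,f(p^+-1)].\]
These cliques are disjoint modulo $n$, as $X<Y<h(p)<p+n$. They have the following properties.
\begin{itemize}
\item $f(X)\subseteq Y$, and $f$ has the constant value $h(p)$ on $Y$.
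\item If $f(z)\in Y-f(p)$, then $z\in X$.
\item No value of $f$ lies in $X-u$. Indeed, if $x\in X$ is a value of $f$, then $f(x)$ lies in $P$ and in the cell of $f(p)$, so $f(x)=f(p)$.
\end{itemize}
By \eqref{eq:adj}, they imply that $(X,Y)$ is a homogeneous pair, and that $x\in X$ is adjacent to $y\in Y$ exactly when $y<f(x)$. So $u$ is anticomplete to $Y$, and the last vertex of $Y$ is anticomplete to $X$. Then $(X,Y)$ is loose and $|X|\ge2$, a contradiction.

Hence $f$ is constant on cells and its image is $P$. If a cell contained both $p$ and $p+1$, these would be twins by \eqref{eq:adj}. So $P=\mathbb Z$ and $f(v)=v+r+1$ for some $r$. Now \eqref{eq:h} gives $4r+3\le n<4r+4$, and $r\ge1$ since $G$ is connected.
\end{proof}

For the next case we use the classification of finite generalized quadrangles of order $(2,t)$ with $t\ge1$ \cite[Chapters 5 and 6]{PT}. There is exactly one for each $t\in\set{1,2,4}$, and there are no others. Their non-collinearity graphs are $L(K_{3,3})$, $L(K_6)$ and the \emph{Schl\"afli graph}, which is 16-regular on 27 vertices.

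\begin{proposition}\label{prop:anti}
If $G$ is fuzzy antiprismatic, then it is $L(K_{3,3})$, $L(K_6)$ or the Schl\"afli graph.
\end{proposition}
\begin{proof}
Let $G$ be a thickening of $(T,\Phi)$, and suppose that $\set{u,v}\in\Phi$. The non-edge between $X_u$ and $X_v$ extends to a triad of $G$, with third vertex $d\in X_w$, say. By Lemma \ref{lem:pair} we may assume that some $a\in X_u$ is complete to $X_v$. Every vertex of $T$ outside the triad $\set{u,v,w}$ is adjacent to $u$ or $w$. So $\set{a,d}$ is a maximal independent set of $G$, a contradiction. Thus $\Phi=\emptyset$, and $G=T$ because $G$ has no twins.

Regard the triads as lines. Two points lie on at most one line, and they are collinear exactly when they are non-adjacent. A point outside a line is collinear with exactly one of its points. For adjacent $x,y$, the number of lines through either of them equals the number of points collinear with both. Since $G$ is connected, every point lies on the same number $t+1$ of lines. Also $t\ge1$, since $G$ is not a single triad. So we have a generalized quadrangle of order $(2,t)$.
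\end{proof}

\subsection{Strips}\label{sec:strips}
In Sections \ref{sec:strips}--\ref{sec:interval} we assume further that $G$ satisfies outcome iv) of Theorem \ref{thm:CS} and is neither a union of three cliques nor a circular interval graph. The interior of a strip $H$ is denoted by $M$, its ends by $A$ and possibly $B$, and their hubs by $K_A,K_B$. A strip with one end is \emph{proper} if there is a vertex $z_A\in K_A\sm H$. A strip with two ends is \emph{proper} if there are vertices $z_A\in K_A\sm(H\cup K_B)$ and $z_B\in K_B\sm(H\cup K_A)$. Note that $N_H(z_A)=A$ and $N_H(z_B)=B$.

\begin{lemma}\label{lem:normal}
The graph $G$ has a frame and disjoint proper strips that contain all vertices lying in no hub, each strip being of one of the following types:
\begin{enumerate}[(a)]
\item one end, and $\alpha(M)\le2$;
\item two ends, and $M$ is a clique;
\item one end, and $M$ has a linear interval order in which each $N_M(a)$, $a\in A$, is an initial or a final segment;
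\item two ends, and $H$ has a linear interval order in which $A$ is an initial and $B$ a final segment.
\end{enumerate}
\end{lemma}
\begin{proof}
We first exclude gears. All cliques of a gear except possibly $X_{v_9},X_{v_{10}}$ are singletons. By Lemma \ref{lem:pair} and the symmetry of the gear, we may assume that some $x\in X_{v_{10}}$ is complete to $X_{v_9}$. If the hub of $\set{v_1,v_2}$ has a vertex $z$ outside the gear, then the path $v_3xv_6$ and $S=\set{z}$ contradict Lemma \ref{lem:link} ii). Otherwise the path $v_2yv_6$, where $y\in X_{v_9}$, and $S=\set{v_4}$ do so.

By Observations \ref{obs:circ} and \ref{obs:fuzzy}, the strips of Theorem \ref{thm:CS} therefore have types (a)--(d). Among all frames with such a family of strips, none equal to $V(G)$, choose one with the fewest hubs. Strips with one end are proper because $G$ is connected.

Suppose that $H$ has two ends and $K_B\subseteq H\cup K_A$. The vertices of $E=K_B\sm H$ lie in two hubs, and hence in no strip. After deleting $K_B$ from the frame, $H\cup E$ is a strip with the single end $A\cup E$ and interior $M\cup B$. The other strips are unaffected. The new strip has type (a) if $H$ had type (b), and type (c) if $H$ had type (d). It is not all of $G$, for then $G$ would be a union of three cliques or a circular interval graph, respectively. This contradicts the choice of the frame.
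\end{proof}

Call a strip $H$ \emph{resolvable} if we can add hubs contained in $H$, keeping a frame, so that all vertices of $H$ that still lie in no hub belong to one strip $H'\subseteq H$ that is a patch. In particular $H$ is resolvable if it is a patch, or if no such vertices remain. Adding hubs inside $H$ does not affect the other strips. A simplicial clique whose vertices lie in no hub can always be added. We will show that all strips in Lemma \ref{lem:normal} are resolvable, using the following elementary fact twice.

\begin{lemma}\label{lem:three}
Let $A,B,C$ be disjoint cliques whose union has no triad. Suppose that every vertex of $A\cup B$ has a non-neighbor in $C$, and that adjacent vertices $a\in A$, $b\in B$ have the same neighbors in $C$. Let $A_i\cup B_i\cup C_i$ $(1\le i\le n)$ be the components of the bipartite graph of non-edges between $A\cup B$ and $C$. Then $A_i$ is anticomplete to $B_j$ for $i\ne j$. If $A_i$ and $B_i$ are both non-empty, then $A_i\cup B_i$ is a clique anticomplete to $C_i$.
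\end{lemma}
\begin{proof}
Write $C(v)=C\sm N(v)$. For $a\in A$ and $b\in B$, the non-empty sets $C(a),C(b)$ are equal if $ab$ is an edge and disjoint otherwise. This gives the first claim. If $A_i,B_i\ne\emptyset$, then by connectivity $C(a)$ meets $C(b)$ for some $a\in A_i$ and $b\in B_i$. So $C(a)=C(b)$. Comparing with $a$ or $b$ shows that every $C(v)$ meeting this set equals it. Hence $C(v)=C_i$ for all $v\in A_i\cup B_i$.
\end{proof}

\subsection{Strips with One End and $\alpha(M)\le2$}
\begin{proposition}\label{prop:a}
Every proper strip of type (a) is resolvable.
\end{proposition}
\begin{proof}
If $M$ is a clique, then it is empty or simplicial and we are done. So let $\alpha(M)=2$, and let $F$ be the complement of $M$, a triangle-free graph. Since $M$ is a union of components of $G\sm N[z_A]$, it is well-covered. So $F$ has no isolated vertex.

For $a\in A$, let $Q_a$ be the clique $N_M(a)$. The graph $G\sm N[a]$ is the disjoint union of $M\sm Q_a$ and $G\sm(H\cup K_A)$. By Lemma \ref{lem:link} i), $M\sm Q_a$ is well-covered, and its independence number does not depend on $a$. This number is 1 or 2.

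\medskip\noindent\textbf{Case 1: $\alpha(M\sm Q_a)=1$ for all $a$.} Each $a$ splits $M$ into two cliques, so $F$ is bipartite. If $X,Y$ are the sides of a component of $F$, then each $a$ is complete in $G$ to one side and anticomplete to the other. Thus $(X,Y)$ is a loose pair, and $|X|=|Y|=1$. Hence $F$ is a perfect matching and $H$ is a patch (P1).

\medskip\noindent\textbf{Case 2: $\alpha(M\sm Q_a)=2$ for all $a$.} A maximal independent set of $G$ meets $M$ in a maximal independent set of $M$ or of some $M\sm Q_a$, and so in two vertices. If $F$ is bipartite, then $M$ is partitioned into two strong cliques, which we add as hubs by Lemma \ref{lem:strong}. So assume that $F$ is not bipartite.

Let $A^*=\set{a\in A:Q_a\ne\emptyset}$, which is non-empty as $G$ is connected. For $Q=Q_a$ with $a\in A^*$, the following hold.
\begin{enumerate}[1.]
\item $F\sm Q$ has no isolated vertex, because $M\sm Q$ is well-covered.
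\item Each $q\in Q$ is $F$-adjacent to exactly one endpoint of each edge $xy$ of $F\sm Q$. Indeed, $F$ is triangle-free, and $\set{q,a,x,y}$ is not a claw of $G$.
\item $F\sm Q$ is disconnected. Otherwise, by Fact 2, it is bipartite and the $F$-neighborhood of each $q\in Q$ is one of its two sides, so $F$ would be bipartite.
\end{enumerate}

If $A^*=\set{a}$, add the hub $Q_a+a$. Then $M$ is a strip with end $Q_a$. By Facts 1 and 2, the argument of Case 1 applies to it, so it is a patch (P1).

Now let $a,a'\in A^*$ be distinct, and put $Q=Q_a$ and $Q'=Q_{a'}$. These sets differ because $G$ has no twins. Let
\[E=Q\cap Q',\qquad P=Q\sm Q',\qquad P'=Q'\sm Q,\qquad C=M\sm(Q\cup Q'),\]
where by symmetry $P'\ne\emptyset$. Suppose that $F$ has an edge inside $C$. By Fact 2 for $Q'$, every vertex of $P'$ is $F$-adjacent to an endpoint of every such edge. By Fact 1, the vertices of $C$ on no such edge have $F$-neighbors in $P'$. So $F\sm Q=F[C\cup P']$ is connected, contradicting Fact 3. Hence $C$ is a clique of $G$.

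By Fact 1, the sets $P,P',C$ are non-empty, every vertex of $P\cup P'$ has an $F$-neighbor in $C$, and every vertex of $C$ has $F$-neighbors in both $P$ and $P'$. By Fact 2, $E$ is anticomplete to $C$ in $G$, and vertices $p\in P$, $p'\in P'$ adjacent in $G$ have the same neighbors in $C$. Lemma \ref{lem:three} now partitions $P,P',C$ into non-empty sets $P_i,P_i',C_i$ $(1\le i\le n)$. In $G$, the set $P_i\cup P_i'$ is a clique anticomplete to $C_i$ and complete to $C\sm C_i$, and $P_i$ is anticomplete to $P_j'$ for $i\ne j$. Fact 3 gives $n\ge2$.

If $A^*=\set{a,a'}$, add the hubs $Q+a$ and $Q'+a'$. We obtain a frame, since $N[e]$ is the union of these two cliques for $e\in E$. Each of the sets $P_i,P_i',C_i$ consists of twins and is therefore a singleton. So $P\cup C\cup P'$ is a strip with ends $P,P'$, and it is a patch (P2).

Finally, let $|A^*|\ge3$. The description above holds for any two members of $A^*$, and shows that each $Q_a$ with $a\in A^*$ is a maximal clique of $M$. Hence twins of $M$ are twins of $G$. Consequently, for every pair $a,a'$, the sets $P_i=\set{p_i}$, $P_i'=\set{p_i'}$, $C_i=\set{c_i}$ are singletons and $|E|\le1$. Since $|M|=3n+|E|$, the numbers $n$ and $|E|$ do not depend on the pair. Also, for every $a\in A^*$, we have $|Q_a|=n+|E|$ and $F\sm Q_a$ is a perfect matching.

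Let $Q''$ be the clique of a third member of $A^*$. If $E=\emptyset$, then $Q''$ misses $Q\cup Q'$, so $Q''=C$. The graph $F\sm C$ is $(n-1)$-regular, so $n=2$. Then $F$ is a 6-cycle, contrary to our assumption. Hence $E=\set{e}$, and $Q''$ meets each of $Q,Q'$ in exactly one vertex. If $e\in Q''$, then $Q''\subseteq Q\cup Q'$ and so $Q''=\set{e}$, which is impossible. Therefore $Q''=\set{p_i,p_i'}\cup(C-c_i)$ for some $i$. For $j\ne i$, the vertex $p_j$ has degree $n-2$ in $F\sm Q''$, so $n=3$.

It follows that $M=L(K_5)$. Indeed, on the vertices $s,t,1,2,3$, take $e=st$, $p_i=si$, $p_i'=ti$, and let $c_i$ be the edge $\set{1,2,3}-i$. The cliques $Q_a$ have size 4, so they are among the five stars of $K_5$. Add these five stars as hubs, each together with the vertex $a$, if any, for which it equals $Q_a$. Every vertex of $M\cup A^*$ then lies in two hubs whose union is its closed neighborhood.
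\end{proof}

\subsection{Strips with Two Ends and a Clique Interior}
\begin{proposition}\label{prop:b}
Every proper strip of type (b) is resolvable.
\end{proposition}
\begin{proof}
We may assume that $M$ is non-empty and is not a simplicial clique. So some $m\in M$ has non-adjacent neighbors $a\in A$ and $b\in B$. Since the hubs are simplicial, adjacent vertices of $A$ and $B$ have the same neighbors in $M$.

Suppose that $a_1\in A$ has a non-neighbor $m_1\in M$ while $a_2\in A$ is complete to $M$. Then $N(a_1)\cup N(m_1)\subseteq N[a_2]\cup B$, so the path $a_1a_2m_1$ and $S=\set{z_B}$ contradict Lemma \ref{lem:link} ii). Hence either all vertices of $A$ are complete to $M$ or none is, and the same holds for $B$.

\medskip\noindent\textbf{Case 1: both ends are complete to $M$.} Then $M=\set{m}$, as $G$ has no twins, and $(A,B)$ is a homogeneous pair. By Lemma \ref{lem:pair}, $ab$ is its only non-edge and $|A|,|B|\le2$. If $|A|=|B|=2$, then $H$ is a patch (P4). Otherwise let $B=\set{b}$, say, and add the hubs $\set{a,m}$ and $H-a$. Every vertex of $H$ then lies in two hubs whose union is its closed neighborhood.

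\medskip\noindent\textbf{Case 2: exactly one end, say $A$, is complete to $M$.} Then $A$ is anticomplete to $B$. The clique $A\cup M$ is simplicial, and $N[v]=K_A\cup M$ for $v\in A$. Add it as a hub.

\medskip\noindent\textbf{Case 3: every vertex of $A\cup B$ has a non-neighbor in $M$.} There is no claw centered at $m$, so $\set{a,b}$ dominates $M$. Thus $N[\set{a,b}]=H\cup K_A\cup K_B$. A triad of $H$ would have the same closed neighborhood, contradicting Lemma \ref{lem:link} i). So Lemma \ref{lem:three} applies with $C=M$.

If $A_i$ and $B_i$ are both non-empty, then each of $A_i,B_i,C_i$ consists of twins. If exactly one of them is non-empty, then it forms a loose pair with $C_i$. If both are empty, then $C_i$ is a single vertex. In all cases the non-empty sets among $A_i,B_i,C_i$ are singletons. Since $a$ and $b$ are non-adjacent, $H$ is a patch (P2).
\end{proof}

\subsection{Interval Strips}\label{sec:interval}
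In this section $H$ is a proper strip of type (c) or (d). We may assume that $M$ is not a clique, since otherwise $H$ also has type (a) or (b). In type (d), this implies that $A$ is anticomplete to $B$.

\begin{lemma}\label{lem:Mwc}
The interior $M$ is well-covered.
\end{lemma}
\begin{proof}
If an independent set $S$ outside $H$ dominates the ends, then $M$ is a union of components of $G\sm N[S]$ and we are done. Otherwise $H$ has type (d), and $K_A\sm H$ and $K_B\sm H$ are disjoint and complete to each other. Let $Z$ be their union. If $V(G)=H\cup Z$, then $G$ is a circular interval graph, with cyclic order $H$, $K_B\sm H$, $K_A\sm H$. So some $x\notin H\cup Z$ has a neighbor in $Z$, say in $K_A$. As $K_A$ is simplicial, $x$ is complete to $K_B\sm H$. As $K_B$ is simplicial, $x$ is then complete to $K_A\sm H$. Applying Lemma \ref{lem:link} i) to $x$, $z_A$ and $z_B$ shows that $H$, $H\sm A$ and $H\sm B$ are well-covered.

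Let $L_1,\dots,L_k$ and $s_1,\dots,s_k$ be given by Lemma \ref{lem:PTV} for $H$. Then $k\ge2$, $A\subseteq L_1$ and $B\subseteq L_k$. Suppose that $L_1\sm A$ is non-empty and its first vertex $w$ has a neighbor in $L_2$. Then the first vertex $p$ of $L_2$ dominates $(L_1\sm A)\cup L_2$. So $\set{p,s_3,\dots,s_k}$ and $\set{w,s_2,\dots,s_k}$ are maximal independent sets of $H\sm A$ of different sizes, a contradiction. Hence $L_1\sm A$ is empty or equals $N_M[w]$, and symmetrically for $L_k\sm B$. By Lemma \ref{lem:PTV}, $M$ is well-covered.
\end{proof}

\begin{proposition}\label{prop:cd}
Every proper strip of type (c) or (d) is resolvable.
\end{proposition}
\begin{proof}
Let $L_1,\dots,L_k$ and $s_1,\dots,s_k$ now be given by Lemma \ref{lem:PTV} for $M$, so that $k\ge2$. Let $U$ (respectively $U'$) be the set of vertices in the ends whose neighborhood in $M$ is a non-empty initial (respectively final) segment. These neighborhoods are cliques, so $N_M(u)\subseteq L_1$ for $u\in U$ and $N_M(u)\subseteq L_k$ for $u\in U'$. We have $U\subseteq A$, and $U'$ lies in $A$ in type (c) and in $B$ in type (d). For $u\in U$ we have $N[u]=K_A\cup N_M(u)$.

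For $1<i<k$, the clique $L_i=N[s_i]$ is strong in $G$, and hence simplicial. We claim that $L_1$ is simplicial or $U$ is complete to $L_1$.

Suppose not, and let $p$ be the first vertex of $L_2$. Since $L_1$ is not simplicial, some $w\in L_1$ has a neighbor $u\in U$ and a neighbor in $L_2$. Then $p$ is adjacent to $w$ and to all later vertices of $L_1$, while $u$ is adjacent to $w$ and to all earlier ones. Some $u'\in U$ is not complete to $L_1$; let $w'$ be its first non-neighbor in $L_1$.
\begin{itemize}
\item Suppose that $w'$ is not adjacent to $p$. Then $w'<w$, the vertex $w'$ has no neighbor in $L_2$, and $u'uw'$ is an induced path. Moreover,
\[N(u')\cup N(w')\subseteq K_A\cup L_1\subseteq N[u]\cup N(p).\]
This contradicts Lemma \ref{lem:link} ii) with $S=\set{p}$.
\item Suppose that $w'$ is adjacent to $p$. Then $w'ps_2$ is an induced path, and
\[N(w')\cup N(s_2)\subseteq (U-u')\cup L_1\cup L_2\cup U'.\]
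Here $N[p]$ contains $L_2$ and the vertices of $L_1$ from $w'$ on, while $N(u')$ contains $U-u'$ and the rest of $L_1$. In type (c) we also have $U'\subseteq N(u')$, and we take $S=\set{u'}$. In type (d) we take $S=\set{u',z_B}$. Both choices contradict Lemma \ref{lem:link} ii).
\end{itemize}
This proves the claim. If $L_1$ is simplicial, add it as a hub. Otherwise add $L_1\cup U$, which is a simplicial clique with $N[u]=K_A\cup L_1$ for $u\in U$. Treat $L_k$ symmetrically, and add $L_2,\dots,L_{k-1}$. Every vertex of $H$ now lies in a hub.
\end{proof}

\section{Summary}\label{sec:summary}
We can now state the characterization.

\begin{theorem}\label{thm:main}
A graph is well-covered and claw-free if and only if it can be obtained by a sequence of operations (O1) and (O2) from a graph in which every component is one of the following:
\begin{enumerate}[i)]
\item a graph with independence number 2 and no universal vertex;
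\item the Schl\"afli graph;
\item $C_{4r+3}^r$ for some $r\ge2$;
\item a patched line graph with an equimatchable root.
\end{enumerate}
\end{theorem}
\begin{proof}
The graphs in i) are clearly well-covered and claw-free. The maximal independent sets of the Schl\"afli graph are the lines of its quadrangle, and no vertex is complete to a line. The graph $C_{4r+3}^r$ is a circular interval graph, and hence claw-free. The gaps between consecutive vertices of a maximal independent set in it lie between $r+1$ and $2r+1$, so there are exactly three of them. Proposition \ref{prop:root} deals with iv), and Lemma \ref{lem:ops} completes this direction.

Conversely, by Lemma \ref{lem:ops} it suffices to show that every connected irreducible well-covered claw-free graph $G$ is in the list. If $\alpha(G)=1$, then $G=K_1=L(K_2)$. If $\alpha(G)=2$, then i) holds. Let $\alpha(G)\ge3$. By Proposition \ref{prop:root}, it is enough to show that $G$ is in ii) or iii) or is a patched line graph.

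If $G$ can be partitioned into $\alpha(G)$ cliques, then these are strong and form a frame by Lemma \ref{lem:strong}, so Lemma \ref{lem:assemble} applies. Assume that there is no such partition. Then $G$ is not a union of three cliques. If $G$ is a circular interval graph, then Proposition \ref{prop:circ} applies, and $C_7$ is a line graph. If $G$ is fuzzy antiprismatic, then Proposition \ref{prop:anti} applies. Outcome i) of Theorem \ref{thm:CS} is impossible, so by Observation \ref{obs:fuzzy} only outcome iv) remains. The strips given by Lemma \ref{lem:normal} are resolvable by Propositions \ref{prop:a}, \ref{prop:b} and \ref{prop:cd}. After resolving all of them, Lemma \ref{lem:assemble} shows that $G$ is a patched line graph.
\end{proof}

Operation (O2) can join two components, so a connected graph may arise from a disconnected one. The first three families, however, are never needed for this.

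\begin{corollary}
A connected graph $G$ with $\alpha(G)\ge4$ is well-covered and claw-free if and only if it is obtained by a sequence of operations (O1) and (O2) from a patched line graph with an equimatchable root.
\end{corollary}
\begin{proof}
Sufficiency follows from Proposition \ref{prop:root} and Lemma \ref{lem:ops}. For necessity, let $G$ be obtained from an irreducible graph $G_0$. By the proof of Theorem \ref{thm:main}, the components of $G_0$ are in the list. Suppose that one of them, $C$, is in i), ii) or iii). Then $C$ has no simplicial vertex. This is clear in ii) and iii). In i), a simplicial vertex $v$ would give the loose pair $(N[v],C\sm N[v])$, so $C$ would consist of two non-adjacent vertices.

An operation inside a component without simplicial vertices keeps it connected and creates no simplicial vertex, because every vertex afterwards lies in an induced copy of the old component. On the other hand, (O2) can be applied to vertices in different components only if both are simplicial. So $C$ is never joined to another component. Since $G$ is connected, $G_0=C$, and then $\alpha(G)=\alpha(C)\le3$, a contradiction. Hence all components of $G_0$ are in iv), and so $G_0$ is a patched line graph with an equimatchable root.
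\end{proof}

\end{document}
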